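# Sharp thresholds and exact error constants for noisy nonconvex matrix recovery at every RIP order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We recover a matrix of rank at most $s$ by least squares over factors with $r\ge s$ columns. The known sharp landscape guarantees assume the restricted isometry property (RIP) of order $r+s$. For every order $k\ge2$, we determine the exact RIP threshold below which all second-order points recover the matrix stably. Below the threshold we determine the exact worst-case ratio of error to noise. For example, the sharp condition for $r=s$ is $\delta_k<k/(6r-k)$ when $k\le 2r$. For general $r$, the sharp condition of order $2s$ is $\delta_{2s}<s/(r+s)$. The results cover symmetric and rectangular factorizations.

## 1. Setting and previous results

Fix integers $1\le s\le r$, and put $N=r+s$ and $\rho=\sqrt{s/r}$. The ground truth $M^\star$ has rank at most $s$. We consider two models, with factors that have $r$ columns.

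* **(S)** The linear map $\mathcal A$ acts on real symmetric matrices, $M^\star\succeq0$, and $M=XX^T$.
* **(R)** The linear map $\mathcal A$ acts on real rectangular matrices, and $M=XY^T$.

The objective, as a function of the factors, is
$$f=\tfrac12\|\mathcal A(M)-\mathcal A(M^\star)-w\|^2 .$$
A *second-order point* has $\nabla f=0$ and $\nabla^2f\succeq0$. Every local minimizer is one.

Write $E=M-M^\star$ and $W=\mathcal A^*w$. For matrices, $\|\cdot\|$ is the Frobenius norm. We measure the noise by
$$\|W\|_{(N)}=\max\{\langle W,Z\rangle:\operatorname{rank}Z\le N,\ \|Z\|\le1\}\le\min\{\|W\|,\sqrt N\|W\|_{\rm op}\}.$$
The map $\mathcal A$ has *$(k,\delta)$-RIP* if $(1-\delta)\|Z\|^2\le\|\mathcal AZ\|^2\le(1+\delta)\|Z\|^2$ whenever $\operatorname{rank}Z\le k$. The least such $\delta$ is $\delta_k$.

**Order $r+s$.** Ma, Bi, Lavaei and Sojoudi [1, Theorem 2] treat (S) with $r=s$ and $\delta_{2r}<1/2$. For $\|W\|\le\epsilon$ and small $\epsilon$, their error bound is of order $\sqrt{\epsilon\|M^\star\|}$.

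The state of the art is due to R. Y. Zhang [2] for (S), and to McRae and Zhang [3] for (R) and for nuclear-norm penalties. Under $(k,\delta)$-RIP, every second-order point satisfies
$$\|E\|\le\frac{\sqrt N\,\|W\|_{\rm op}}{(1+\rho)^{-1}-\delta}\qquad\text{if } k\ge N\text{ and }\delta<\frac1{1+\rho}.\tag{1}$$
This threshold is sharp for $k\ge N$. McRae [4] weakens the upper isometry assumption, but still assumes lower isometry on all errors $M-M^\star$.

**Lower orders.** Zhang [2] conjectured that order $N$ is necessary. McRae and Zhang [3] showed that lower orders do not suffice in general: spurious minima can occur with arbitrarily small $\delta_{2s}$ when $r$ is large.

Sufficient conditions of lower order follow by comparing RIP constants. For instance, $\delta_{2r}\le3\delta_r$ [5] makes $\delta_r<1/6$ sufficient when $r=s\ge2$. To our knowledge, the sharp threshold was not known for any $2\le k<N$.

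**The convex problem.** For nuclear-norm minimization, all orders are understood. Put
$$t(\delta)=\begin{cases}4\delta/(1+\delta),&\delta\le1/2,\\ 1/(1-\delta^2),&\delta\ge1/2.\end{cases}$$
The sharp condition is $k>t(\delta)s$, by Cai and A. Zhang [6] and R. Zhang and Li [7]. The same condition governs *global* minimizers of the rank-restricted LASSO [8]. We prove the counterpart for the nonconvex landscape.

## 2. Results

Let $2\le k\le N$ and $0<\delta<1$. Put $L=1+\delta$ and $\theta=2\delta/(1+\delta)$. Define $\delta_\star\in(0,1)$ by
$$k=\frac{2\delta_\star}{1+\delta_\star}\,r+t(\delta_\star)\,s.\tag{2}$$
The right side increases continuously from $0$ to $\infty$, so $\delta_\star$ is well defined. Explicitly,
$$\delta_\star=\frac{k}{2r+4s-k}\quad\text{if }3k\le2r+4s,\qquad \delta_\star=\frac{k-s}{r+\sqrt{r^2-(2r-k)(k-s)}}\quad\text{otherwise.}$$

The error constant comes from a problem in the plane. Let $\mathcal P=\{p\in[0,1]^2:rp_1+sp_2=k\}$. For $v\in\mathbb R^2$, with Euclidean length $|v|$, set
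$$h(v)=\max_{p\in\mathcal P}\,(p_1v_1^2+p_2v_2^2),\qquad T(v)=\begin{pmatrix}1-v_1^2&-v_1v_2\\-v_1v_2-\rho&1-v_2^2\end{pmatrix}.$$
For $\delta<\delta_\star$, define
$$\Gamma=L\min_{v\in\mathcal V}\sigma_{\min}(T(v)),\qquad \mathcal V=\{v\in\mathbb R^2_{\ge0}:h(v)\le\theta\}.$$

**Theorem 1.** The following hold in both (S) and (R). In (b) and (c), the matrix dimensions may be any integers at least $N$.

**(a)** If $\mathcal A$ has $(k,\delta)$-RIP with $\delta<\delta_\star$, then every second-order point satisfies
$$\|M-M^\star\|\le\frac{\|W\|_{(N)}}{\Gamma}.$$
Moreover,
$$\frac{1-\delta/\delta_\star}{1+\rho}<\Gamma\le1-\frac{\delta}{\delta_\star}.\tag{3}$$
If $k=N$ or $r=s$, then
$$\Gamma=\frac L2\Big(\sqrt{(2-\vartheta)^2+\rho^2}-\vartheta-\rho\Big),\qquad\vartheta=\frac{\theta N}{k}.\tag{4}$$

**(b)** For every $\delta<\delta_\star$, some $(k,\delta)$-RIP instance with $W\neq0$ attains equality in the error bound. The constant $1/\Gamma$ cannot be lowered, even for local minimizers and with $\|W\|$ in place of $\|W\|_{(N)}$.

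**(c)** For every $\delta\ge\delta_\star$, some noiseless $(k,\delta)$-RIP instance has a second-order point with $\|M-M^\star\|>\|M^\star\|$. If $\delta>\delta_\star$, this point is a local minimizer.

Orders $k>N$ have the same answer as $k=N$, because our examples for $k=N$ satisfy RIP of every order.

**What is new.**

1. *The threshold at every order.* The sharp condition is $k>t(\delta)s+\frac{2\delta}{1+\delta}r$. This is the condition for convex recovery plus one term proportional to the search rank.

2. *Exact parametrization.* For $r=s$, the condition is $\delta_k<k/(6r-k)$. In particular, $\delta_r<1/5$ is sharp for $r\ge2$. Section 7 gives operators that satisfy these conditions although every rescaling has $\delta_{2r}>1/2$.

3. *Overparametrization.* For $k=2s$, the condition is $\delta_{2s}<s/N$. So $(2s,\delta)$-RIP guarantees recovery for exactly the search ranks $s\le r<s(1-\delta)/\delta$.

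4. *The exact constant.* In the setting of [1, Theorem 2], the optimal bound is
$$\|XX^T-M^\star\|\le\frac{2\epsilon}{\sqrt{4+(1+\delta)^2}-1-3\delta}.$$
For $k=N$, the left side of (3) is the denominator in (1), so (1) is strictly improved.

At $k=N$ the gain over (1) is a constant factor. The paper [3] also has a theorem for general convex losses, whose constants we have not compared with (4). Our main contribution is the range $k<N$, together with exact optimality at all orders.

In model (S), the bound extends to approximate second-order points and to a trace penalty.

**Theorem 2.** In (S), assume $(k,\delta)$-RIP with $\delta<\delta_\star$.

**(a)** If $\|\nabla f(X)\|_{\rm op}\le\kappa_1$ and $\nabla^2f(X)\succeq-\kappa_2I$, with $\kappa_1,\kappa_2\ge0$, then
$$\Gamma\|E\|\le\|W\|_{(N)}+\sqrt N\,\big(10\kappa_1^{2/3}+\kappa_2/2\big).$$

**(b)** If $\mu\ge0$ and $X$ is a second-order point of $f+\mu\|X\|^2$, then
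$$\Gamma\|E\|\le\big(r(\|W\|_{\rm op}-\mu)_+^2+s(\|W\|_{\rm op}+\mu)^2\big)^{1/2}.$$

Unlike [1, Theorem 5] and the Euclidean-tolerance bound in [2], part (a) involves neither $\|M^\star\|$ nor $\|X\|$.

The proof splits $E$ into $r+s$ rank-one pieces (Section 3) and applies RIP to random sums of $k$ pieces (Section 4). This leaves a planar problem (Section 5).

## 3. Splitting the error

Put $G=(\mathcal A^*\mathcal AE-W)/L$. Let $\lambda=\sigma_r(M)$, which is $0$ if $\operatorname{rank}M<r$. Call $(M,G)$ *stationary* if

* in (S): $GM=0$ and $G\succeq-\lambda I$;
* in (R): $G^TM=0$, $GM^T=0$ and $\|G\|_{\rm op}\le\lambda$.

The next lemma is essentially known; see Ha, Liu and Barber [9].

**Lemma 3.** Under $(2,\delta)$-RIP, every second-order point gives a stationary pair.

*Proof.* The equalities follow from $\nabla f=0$. The Hessian in direction $(D,D')$ is
$$2L\langle G,DD'^T\rangle+\|\mathcal A\dot M\|^2,\qquad \dot M=DY^T+XD'^T,\tag{5}$$
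where $Y=X$ and $D'=D$ in (S). Let $u$ be a unit vector orthogonal to the range of $M$. In each choice below, $\dot M$ has rank at most two.

In (S), take $D=uc^T$, where $c$ is a unit vector with $\|Xc\|^2=\lambda$. Then $\|\dot M\|^2=2\lambda$, so (5) gives $u^TGu\ge-\lambda$.

In (R), let $u'$ be any unit vector. If $\lambda>0$, choose unit vectors with $Mb=\lambda a$ and $M^Ta=\lambda b$. Take $D=ua^TX/\sqrt\lambda$ and $D'=u'b^TY/\sqrt\lambda$. Then $DD'^T=uu'^T$ and $\dot M=\sqrt\lambda(ub^T+au'^T)$, so $u^TGu'\ge-\lambda$.

If $\lambda=0$, one factor has a unit null vector, say $Xc=0$. Take $D=\eta uc^T$ and $D'=u'c^T/\eta$. Letting $\eta\to0$ gives $u^TGu'\ge0$. ∎

**Lemma 4.** Let $(M,G)$ be stationary. Then $E=P+S$, where $P=\sum_{i=1}^rP_i$ and $S=\sum_{j=1}^sS_j$. The $N$ *atoms* $P_i,S_j$ have rank at most one and pairwise nonnegative inner products. With $\xi_1=\langle P,E\rangle^{1/2}$ and $\xi_2=\langle S,E\rangle^{1/2}$,
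$$\langle G,P\rangle\le0,\qquad\langle G,E\rangle\le\rho\,\xi_1\xi_2.\tag{6}$$
In (S), $r$ of the atoms are positive semidefinite and the other $s$ are negative semidefinite.

*Proof.* First assume $\operatorname{rank}E=N$. We construct atoms such that
$$\begin{aligned}&\langle G,P_j\rangle\le0,\quad g_j:=\langle G,P_j+S_j\rangle\le\|S_j\|\min\{\|P_j\|,\lambda\}&&(j\le s),\\ &\langle G,P_i\rangle=0,\quad\|P_i\|\ge\lambda&&(i>s).\end{aligned}\tag{7}$$
This implies (6). Indeed, put $m_j=\min\{\|P_j\|,\lambda\}$. Since the inner products are nonnegative,
$$\xi_1^2\ge\sum_i\|P_i\|^2\ge\sum_jm_j^2+(r-s)\lambda^2\ge\frac rs\sum_jm_j^2,\qquad\xi_2^2\ge\sum_j\|S_j\|^2 .$$
Now apply Cauchy–Schwarz to $\langle G,E\rangle=\sum_jg_j$.

Both constructions use the following fact. If $M$ is a sum of $r$ matrices of rank at most one, each summand has norm at least $\lambda$, because removing it leaves rank below $r$.

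*Model (S).* We use a form of the hyperbolic CS decomposition. Write $M=XX^T$ and $M^\star=X_\star X_\star^T$, with $r$ and $s$ columns. Since $[X,X_\star]$ has full column rank, $E$ has exactly $s$ negative eigenvalues. Let the columns of $Q$ be corresponding orthonormal eigenvectors.

From $Q^TEQ\prec0$, the matrix $X_\star^TQ$ is invertible, and $K=X^TQ(X_\star^TQ)^{-1}$ has operator norm below one. Rotating $X$ and $X_\star$ on the right, we may assume that $K$ is $r\times s$ diagonal, with entries $t_j\in[0,1)$. Let $x_i$ and $y_j$ be the columns of $X$ and $X_\star$. Put $a_i=x_i$ for $i>s$, and
$$a_j=\frac{x_j-t_jy_j}{\sqrt{1-t_j^2}},\qquad b_j=\frac{y_j-t_jx_j}{\sqrt{1-t_j^2}}\qquad(j\le s).$$
Then
$$a_ja_j^T-b_jb_j^T=x_jx_j^T-y_jy_j^T.\tag{8}$$
The identity $X^TQ=KX_\star^TQ$ gives $Q^Ta_i=0$ for all $i$. The identity $EQ=(XK-X_\star)X_\star^TQ$ gives $b_j\in\operatorname{range}Q$. Thus $a_i\perp b_j$ for all $i,j$. The matrices $a_ia_i^T$ and $-b_jb_j^T$ therefore sum to $E$ and have nonnegative inner products.

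We have $Gx_i=0$ for all $i$. For $i>s$, take $P_i=a_ia_i^T$. For $j\le s$, the inner product of $G$ with (8) is $g_j=-y_j^TGy_j$. On the span of $x_j,y_j$, every value $u^TGu$ is a nonnegative multiple of $-g_j$.

If $g_j\le0$, take $P_j=-b_jb_j^T$ and $S_j=a_ja_j^T$. Then (7) holds.

If $g_j>0$, take $P_j=a_ja_j^T$ and $S_j=-b_jb_j^T$. Then $\langle G,P_j\rangle\le0$, and so $g_j\le-b_j^TGb_j\le\lambda\|S_j\|$. Let $y_j^\perp$ be the component of $y_j$ orthogonal to $x_j$. Since $\lambda\le\|x_j\|^2$,
$$g_j\le\lambda\|y_j^\perp\|^2\le\|x_j\|^2\|y_j^\perp\|^2=\|a_j\|^2\|b_j\|^2=\|P_j\|\|S_j\|.$$
The first equality compares areas: the change from $(x_j,y_j)$ to $(a_j,b_j)$ has determinant one. This proves (7).

*Model (R).* Write $E=AB^T$, with $N$ columns and $A^TA=B^TB$. As $\operatorname{rank}E=N$, the row and column spaces of $E$ contain those of $M$. So $M=A\Omega B^T$ and $-M^\star=A(I-\Omega)B^T$ for some $\Omega$. The ranks of $\Omega$ and $I-\Omega$ are $r$ and $s$, so $\Omega$ is idempotent. After a common rotation of $A$ and $B$,
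$$\Omega=\begin{pmatrix}I_r&K\\0&0\end{pmatrix},$$
with $K$ diagonal, say with entries $t_j$.

Name the columns of $A$ as $a_1,\dots,a_r,a_1',\dots,a_s'$, and those of $B$ likewise. Take $P_i=a_ib_i^T$ and $S_j=a_j'b_j'^T$. Their inner products are squares of entries of $A^TA$. With $d_j=b_j+t_jb_j'$,
$$M=\sum_{j\le s}a_jd_j^T+\sum_{i>s}P_i .$$
Since $M$ has rank $r$, stationarity gives $G^Ta_i=0$ and $Gd_j=0$. So $\langle G,P_i\rangle=0$ for all $i$.

Let $b_j^\perp$ be the component of $b_j'$ orthogonal to $d_j$. Then $g_j\le\lambda\|a_j'\|\|b_j^\perp\|\le\lambda\|S_j\|$. Also $\lambda\le\|a_j\|\|d_j\|$. The pairs $(d_j,b_j')$ and $(b_j,b_j')$ span equal areas, so $\|d_j\|\|b_j^\perp\|\le\|b_j\|\|b_j'\|$. Hence $g_j\le\|P_j\|\|S_j\|$, which proves (7).

*Removing the rank assumption.* Add $N$ new row and column coordinates, and pad all matrices with zeros. Add $\eta>0$ to $r-\operatorname{rank}M$ of the new diagonal entries of $M$. Insert $\eta I_s$ into the $s$-column factors of $M^\star$, in $s$ other new coordinates. The perturbed pair $(M_\eta,G)$ is stationary, and the new error $E_\eta$ has rank $N$.

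In both constructions the atoms have the form $ab^T$, with $\sum aa^T=(E_\eta E_\eta^T)^{1/2}$ and $\sum bb^T=(E_\eta^TE_\eta)^{1/2}$. So along a subsequence $\eta\to0$, they converge to matrices supported on the original coordinates. All assertions of the lemma pass to the limit. ∎

Note that $|\xi|=\|E\|$. List the atoms as $E_1,\dots,E_N$. Their inner products are nonnegative and $2t_lt_{l'}\le t_l^2+t_{l'}^2$, so for all real $t_l$,
$$\Big\|\sum_lt_lE_l\Big\|^2\le\sum_lt_l^2\langle E_l,E\rangle.\tag{9}$$

## 4. A sampling inequality

Put $q(A,B)=\langle A,B\rangle-\langle\mathcal AA,\mathcal AB\rangle/L$ and $q(A)=q(A,A)$. Then $(k,\delta)$-RIP says that
$$0\le q(A)\le\theta\|A\|^2\qquad\text{whenever }\operatorname{rank}A\le k.\tag{10}$$
Averaging RIP over sparse pieces is the method of [6, 7]. Here we must also bound a second quadratic term from below, and round the sample sizes without loss.

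Let $p\in\mathcal P$ and $c\in\mathbb R^2$ have positive entries. Put
$$i_0=rp_1,\qquad j_0=sp_2,\qquad u_l=\frac{c_l+1}2,\qquad\nu_l=\frac{c_l-1}{c_l+1}.$$
Thus $i_0+j_0=k$ and $|\nu_l|<1$. Call $(p,c)$ *admissible* if $i_0$ is an integer, or if
$$0\le i_0-j_0\le r-s\qquad\text{and}\qquad i_0\nu_1=-j_0\nu_2=:\omega\in[0,k/6].\tag{11}$$

**Lemma 5.** Assume (10), and let $(p,c)$ be admissible. For the decomposition in Lemma 4,
$$q(c_1P+c_2S,\,E)\le\theta\Big(\frac{u_1^2\xi_1^2}{p_1}+\frac{u_2^2\xi_2^2}{p_2}\Big).$$

*Proof.* Let $B=B_1+\dots+B_n$, and let $B_I$ be the sum over a uniformly random subset of size $i$. The covariance of sampling without replacement gives
$$\mathbb E\,q(nB_I-iB)=i(n-i)\tau,\qquad\tau=\frac1{n-1}\sum_{l<l'}q(B_l-B_{l'}),\tag{12}$$
with $\tau=0$ if $n=1$. If the $B_l$ have rank at most one, then $\tau\ge0$, because $k\ge2$.

Apply this to $A=\sum_iu_1P_i$ and $B=\sum_ju_2S_j$, obtaining $\tau_1,\tau_2\ge0$. For independent subsets $I,J$ of sizes $i,j$, and for scalars $\alpha,\beta$,
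$$\mathbb E\,q(\alpha rA_I+\beta sB_J)=q(\alpha iA+\beta jB)+\alpha^2i(r-i)\tau_1+\beta^2j(s-j)\tau_2.\tag{13}$$
This is nonnegative when $i+j=k$.

Put $U=A+B$ and $V=U-E=\nu_1A+\nu_2B$. Then $q(c_1P+c_2S,E)=q(U)-q(V)$.

Choose $i\in\{\lfloor i_0\rfloor,\lceil i_0\rceil\}$ at random with mean $i_0$. Put $j=k-i$, draw $I,J$ of these sizes, and set $\widehat U=A_I/p_1+B_J/p_2$. This matrix has rank at most $k$. Each $P_l$ is included with probability $p_1$, and each $S_l$ with probability $p_2$. By (9) and (10), $\mathbb Eq(\widehat U)$ is at most the right side of the lemma. It remains to prove
$$\mathbb Eq(\widehat U)-q(U)+q(V)\ge0.\tag{14}$$

*Case 1: $i_0$ is an integer.* By (13), the left side of (14) is
$$q(V)+(r/i_0-1)\tau_1+(s/j_0-1)\tau_2 .$$
Since $|\nu_l|\le1$, this is at least the value of (13) at $\alpha=\nu_1/i_0$, $\beta=\nu_2/j_0$, which is nonnegative.

*Case 2: $i_0$ is not an integer.* Then (11) holds. Put $\ell=\lfloor i_0\rfloor$ and $\ell'=k-\ell=\lceil j_0\rceil$. Both are positive, since $i_0\ge k/2\ge1$ and $j_0>0$. Put $D=A/i_0-B/j_0$ and $\zeta=\operatorname{Var}(i)+\omega^2$.

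We have $V=\omega D$ and $iA/i_0+jB/j_0=U+(i-i_0)D$. So the left side of (14) equals
$$\zeta\,q(D)+\frac{\mathbb E[i(r-i)]}{i_0^2}\tau_1+\frac{\mathbb E[j(s-j)]}{j_0^2}\tau_2 .$$
Use (13) with sizes $\ell,\ell'$ and with $\alpha=1/(\ell i_0)$, $\beta=-1/(\ell'j_0)$. It gives
$$q(D)\ge-\frac{r-\ell}{\ell\,i_0^2}\tau_1-\frac{s-\ell'}{\ell'j_0^2}\tau_2 .$$
It therefore suffices to show
$$\zeta\,\frac{r-\ell}{\ell}\le\mathbb E[i(r-i)],\qquad\zeta\,\frac{s-\ell'}{\ell'}\le\mathbb E[j(s-j)].\tag{15}$$

For the second inequality, $\omega\le j_0$ gives $\zeta\le\mathbb Ej^2$. Also $j^2(s-\ell')/\ell'\le j(s-j)$ for $0\le j\le\ell'$.

For the first, $k\le2i_0<2\ell+2$ gives $k\le2\ell+1\le3\ell$. So $\omega\le\ell/2$, and $\zeta\le1/4+\ell^2/4\le\ell^2/2$. Next, $(r-i_0)+(s-j_0)$ is a positive integer, and $r-i_0\ge s-j_0$ by (11). Hence $r-i_0\ge1/2$, and $r-\ell=\lceil r-i_0\rceil\le2(r-i_0)$. Therefore
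$$\zeta\,\frac{r-\ell}\ell\le\ell(r-i_0)\le\mathbb E[i(r-i)].\qquad∎$$

## 5. The planar problem

Put $\theta_\star=2\delta_\star/(1+\delta_\star)$.

**Lemma 6.** For all $v\ge0$, we have $h(v)\ge\theta_\star(|v|^2+\rho v_1v_2)$. Equality holds along a ray of vectors with positive entries. Also $\theta_\star N<k$.

*Proof.* Let $d=\max\{\delta_\star,1/2\}$ and $\tau=d/(1-d)$. On both branches, (2) reads
$$k=\theta_\star\Big(r+\frac{s}{2d(1-d)}\Big).$$
This gives $\theta_\star N<k$. It also shows that
$$p=\theta_\star\Big(1+\frac{\rho^2\tau}2,\ 1+\frac1{2\tau}\Big)$$
satisfies $rp_1+sp_2=k$. If $\delta_\star\le1/2$, then $\tau=1$ and $p_1,p_2\le\frac23\cdot\frac32=1$. Otherwise $p_2=1$ and $p_1=(k-s)/r\le1$. So $p\in\mathcal P$, and
$$p_1v_1^2+p_2v_2^2-\theta_\star(|v|^2+\rho v_1v_2)=\frac{\theta_\star}{2\tau}(\rho\tau v_1-v_2)^2\ge0 .$$
On the ray $v_2=\rho\tau v_1$, we have $v_2^2/s=\tau^2v_1^2/r$. There $p$ attains the maximum defining $h$: every point of $\mathcal P$ does if $\tau=1$, and the point with $p_2=1$ does if $\tau>1$. ∎

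For the rest of this section, assume $\delta<\delta_\star$. Since $\det T(v)=1-|v|^2-\rho v_1v_2$, Lemma 6 gives
$$\min_{v\in\mathcal V}\det T(v)=1-\frac\theta{\theta_\star}=\frac{1-\delta/\delta_\star}{L}>0.\tag{16}$$
In particular, $|v|<1$ on the compact convex set $\mathcal V$.

**Singular vectors.** Identify $\mathbb R^2$ with $\mathbb C$. Then $2T(v)x=(2-|v|^2-\mathrm i\rho)x-(v^2+\mathrm i\rho)\bar x$. For $v\in\mathcal V$, write
$$2-|v|^2+\mathrm i\rho=\alpha\exp(2\mathrm i\chi),\qquad v^2+\mathrm i\rho=\beta\exp(2\mathrm i\psi),$$
with $\alpha,\beta>0$, $0<\chi<\pi/4$ and $0<\psi<\pi/2$. Then $\alpha^2-\beta^2=4\det T>0$, and the singular values of $T$ are $(\alpha\pm\beta)/2$. The unit vectors $\hat e$ and $\hat z$ with arguments $\psi+\chi$ and $\psi-\chi$ satisfy
$$T\hat e=\sigma_{\min}\hat z,\qquad T^T\hat z=\sigma_{\min}\hat e .$$
Also $\sin2\chi=\rho/\alpha<\rho/\beta\le\sin2\psi$, so
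$$0<\psi-\chi<\psi+\chi<\pi/2.\tag{17}$$
Thus $\hat e$ and $\hat z$ have positive entries.

**Proof of (3) and (4).** We have $2-|v|^2\le\alpha<2-|v|^2+\rho$ and $|v|^2\le\beta\le|v|^2+\rho$. Hence $1\le\sigma_{\max}<1+\rho$. Now (3) follows from (16) and $\sigma_{\min}=\det T/\sigma_{\max}$.

Next,
$$2\sigma_{\min}\ge\sqrt{(2-|v|^2)^2+\rho^2}-|v|^2-\rho,$$
with equality if $v_1=v_2$. The right side decreases in $|v|^2$. Also $h(v)\ge(k/N)|v|^2$. If $k=N$ or $r=s$, this too is an equality at $v_1=v_2$. This proves (4). ∎

**Lemma 7.** There is an admissible pair $(p,c)$ with $c_1>c_2$ such that, for $C=\operatorname{diag}(c_1,c_2)$ and all $x\in\mathbb R^2$,
$$\Phi(x):=\sum_{l=1}^2\Big(c_l-\frac{\theta u_l^2}{p_l}\Big)x_l^2-\rho c_2x_1x_2\ \ge\ \frac\Gamma L\,|x|\,|Cx| .$$

*Proof.* **Step 1: choice of $(p,c)$.** Let $v\in\mathcal V$ minimize $\sigma_{\min}(T(v))$, with value $\gamma=\Gamma/L$. This singular value is positive and simple, so its differential is $\hat z^T(dT)\hat e$.

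We have $v\ne0$. Otherwise, replacing $T(0)$ by $T(0)-\eta v'v'^T$, with $v'>0$ and small $\eta>0$, would lower the value. The gradient in $v$ is therefore $-g$, where
$$g=\langle v,\hat z\rangle\hat e+\langle v,\hat e\rangle\hat z$$
has positive entries.

By first-order optimality, $v$ maximizes $\langle g,\cdot\rangle$ over $\mathcal V$. Since $h$ ignores signs, $v$ also maximizes it over $\{h\le\theta\}$. The function $h$ is convex and $h(0)<\theta$. So $h(v)=\theta$, and $g$ is a positive multiple of a subgradient of $h$ at $v$. That subgradient is $2(p_1v_1,p_2v_2)$ for some $p\in\mathcal P$ attaining $h(v)$. In particular, $p$ and $v$ have positive entries.

Put $e=\hat e/\langle v,\hat e\rangle$ and $z=\hat z/\langle v,\hat z\rangle$. Then $e+z$ is parallel to $g$, and $\langle v,e\rangle=\langle v,z\rangle=1$. Hence
$$\frac{e_l+z_l}2=\frac{p_lv_l}{\theta}\qquad(l=1,2).\tag{18}$$
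Set $c_l=z_l/e_l$. By (17), $c_1>c_2>0$.

**Step 2: the inequality.** Let $T=T(v)$ and $T_0=T(0)=T+vv^T$. Then
$$\Phi(x)=\langle Cx,T_0x\rangle-\theta\sum_lu_l^2x_l^2/p_l .$$
By (18), $\theta u_le_l/p_l=v_l$. With $\kappa=|z|/|e|$, it follows that
$$\nabla\Phi(e)=CT_0e+T_0^Tz-(C+I)v=CTe+T^Tz=\gamma(C^2e/\kappa+\kappa e).$$
So the quadratic form $\Phi(x)-\frac\gamma2(|Cx|^2/\kappa+\kappa|x|^2)$ has zero gradient at $e$. Its mixed term is $-\rho c_2x_1x_2$. These two facts determine it: it equals
$$\frac{\rho c_2}{2e_1e_2}(e_2x_1-e_1x_2)^2\ge0 .$$
The arithmetic–geometric mean inequality now gives $\Phi(x)\ge\gamma|x||Cx|$.

**Step 3: admissibility.** If $v_1^2/r\ne v_2^2/s$, then $p$ is an endpoint of the segment $\mathcal P$. One of its entries is then $0$ or $1$, so $i_0$ is an integer.

Otherwise $v_1^2/r=v_2^2/s=\theta/k$, so $v_2=\rho v_1$. We verify (11). By (18),
$$i_0=\tfrac k2v_1(e_1+z_1),\qquad j_0=\tfrac k2v_2(e_2+z_2).$$
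Since $\nu_l=(z_l-e_l)/(z_l+e_l)$ and $\langle v,z-e\rangle=0$, we get
$$i_0\nu_1=-j_0\nu_2=\tfrac k2v_1(z_1-e_1)=:\omega.$$
Put $a=\rho\tan(\psi+\chi)$ and $b=\rho\tan(\psi-\chi)$. Then $v_1e_1=1/(1+a)$ and $v_1z_1=1/(1+b)$, so
$$\frac{2i_0}k=\frac1{1+b}+\frac1{1+a},\qquad\frac{2\omega}k=\frac1{1+b}-\frac1{1+a}>0.\tag{19}$$
Let $\varphi=\arg v\le\pi/4$. Adding $\mathrm i\rho$ to $v^2$ moves its argument toward $\pi/2$, so $\varphi\le\psi\le\pi/4$.

*The bound $i_0\ge j_0$.* From $\psi\le\pi/4$ we get $ab\le1$. Then (19) gives $i_0\ge k/2$.

*The bound $i_0-j_0\le r-s$.* From $\psi\ge\varphi$,
$$\langle\mathrm iv,e+z\rangle=\tan(\psi-\varphi+\chi)+\tan(\psi-\varphi-\chi)\ge0 .$$
By (18), the left side is $2v_1v_2(p_2-p_1)/\theta$. So $p_2\ge p_1$, and $r-i_0=r(1-p_1)\ge s(1-p_2)=s-j_0$.

*The bound $\omega\le k/6$.* Put $y=v_1^2$. Since $\det T>0$, we have $y(1+2\rho^2)<1$. Hence $y/(1+2y)\le1/3$ and $2-|v|^2\ge1+\rho^2/3$. Also
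$$\beta^2=y^2(1-\rho^2)^2+\rho^2(1+2y)^2,\qquad\sin2\psi=\rho(1+2y)/\beta .$$
Therefore
$$\frac{\sin^22\chi}{\sin^22\psi}=\frac{\beta^2}{(1+2y)^2\alpha^2}\le\frac{(1-\rho^2)^2/9+\rho^2}{(1+\rho^2/3)^2+\rho^2}=\frac{1+7\rho^2+\rho^4}{9+15\rho^2+\rho^4}\le\frac9{25}.$$
The last step is $16\rho^4+40\rho^2\le56$. It follows that
$$\frac ab=\frac{\sin2\psi+\sin2\chi}{\sin2\psi-\sin2\chi}\le4 .$$
By (19), $2\omega/k\le3b/(1+5b+4b^2)\le1/3$. ∎

## 6. Proof of Theorem 1(a)

**Proposition 8.** Assume $(k,\delta)$-RIP with $\delta<\delta_\star$. Let $(M,G)$ be any stationary pair, and put $W=\mathcal A^*\mathcal AE-LG$. Then there is a matrix $Z$ with
$$\operatorname{rank}Z\le N,\qquad\|Z\|\le1,\qquad\langle W,Z\rangle\ge\Gamma\|E\| .$$
In (S), $Z$ is symmetric, with at most $r$ positive and at most $s$ negative eigenvalues.

*Proof.* We may assume $E\ne0$. Take $P,S,\xi$ from Lemma 4 and $(p,c)$ from Lemma 7. Put $Z_0=c_1P+c_2S$. By (6),
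$$\langle G,Z_0\rangle=(c_1-c_2)\langle G,P\rangle+c_2\langle G,E\rangle\le\rho c_2\xi_1\xi_2 .$$
Also $\langle Z_0,E\rangle=c_1\xi_1^2+c_2\xi_2^2$. Lemmas 5 and 7 give
$$\frac{\langle W,Z_0\rangle}L=\langle Z_0,E\rangle-q(Z_0,E)-\langle G,Z_0\rangle\ge\Phi(\xi)\ge\frac\Gamma L\|E\|\,|C\xi| .$$
By (9), $\|Z_0\|\le|C\xi|$. Take $Z=Z_0/|C\xi|$. The claim about eigenvalues follows from the signs of the atoms. ∎

Lemma 3 and Proposition 8 give the error bound in Theorem 1(a). Formulas (3) and (4) were proved in Section 5.

## 7. Sharpness

As in [2, 3, 6], we use rank-one perturbations of the identity.

Let $\Pi_1$ and $\Pi_2$ be the diagonal $0/1$ matrices supported on the first $r$ and the next $s$ coordinates. Embed the plane isometrically by
$$[x]=x_1\Pi_1/\sqrt r-x_2\Pi_2/\sqrt s .$$
For $v\in\mathcal V$ with $|v|<1$, let $\mathcal A$ be the positive definite operator with
$$\|\mathcal AZ\|^2=L\big(\|Z\|^2-\langle[v],Z\rangle^2\big).$$
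The sum of the $k$ largest squared singular values of $[v]$ is $h(v)\le\theta$. So $\mathcal A$ has $(k,\delta)$-RIP, including on nonsymmetric matrices.

Fix $e\in\mathbb R^2$ with positive entries, and fix $0<\eta\le1$. Put $\lambda=e_1/\sqrt r$, and set
$$M^\star=e_2\Pi_2/\sqrt s,\qquad W=L\big[\,e-\langle v,e\rangle v-(0,\eta\rho e_1)\,\big].$$
Since $\mathcal A$ is invertible, $W=\mathcal A^*w$ for some $w$. Let each factor be $\sqrt\lambda\,I_r$ followed by zero rows. Then
$$M=\lambda\Pi_1,\qquad E=[e],\qquad G=-\eta\lambda\Pi_2 .$$
Hence $\nabla f=0$ and $\|E\|>\|M^\star\|$.

Split a direction $D$ into its first $r$ rows $D_1$ and the rest $D_2$, and split $D'$ likewise. The Hessian (5) is at least
$$L\lambda\Big((1-v_1^2)\|D_1+D_1'^T\|^2+(1-\eta)\big(\|D_2\|^2+\|D_2'\|^2\big)\Big).$$
So we have a second-order point.

If $\eta<1$, the Hessian is positive definite on the subspace $D_1=D_1^T$ in (S), and on the subspace $D_1'=0$ in (R). Every nearby point can be moved to a nearby point of the corresponding affine slice without changing $M$. In (S), use the polar decomposition of the top block. In (R), use $(X,Y)\mapsto(XR^{-T},YR)$ with $R$ near $I$. Thus the point is a local minimizer when $\eta<1$.

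**Proof of Theorem 1(b).** Let $v$ attain the minimum defining $\Gamma$, and take $e=\hat e$. For $\eta=1$, we get $W=L[T(v)\hat e]=\Gamma[\hat z]$. So $\|W\|=\|W\|_{(N)}=\Gamma\|E\|$. As $\eta\uparrow1$, we get local minimizers with $\|E\|/\|W\|\to1/\Gamma$. ∎

**Proof of Theorem 1(c).** Put $\eta=\theta_\star/\theta\le1$. Choose $v$ on the equality ray of Lemma 6, scaled so that $|v|^2+\eta\rho v_1v_2=1$. Then $|v|<1$, and
$$h(v)=\theta_\star(|v|^2+\rho v_1v_2)\le\theta_\star/\eta=\theta .$$
Take $e=(v_1,\,v_2+\eta\rho v_1)$. Then $\langle v,e\rangle=1$, so $W=0$ and $w=0$. If $\delta>\delta_\star$, then $\eta<1$. ∎

**Operators not covered by (1).** Let $r=s$, $2\le k<2r$ and $\delta<\delta_\star$. On $2N\times2N$ matrices with $N\times N$ diagonal blocks $Z_{11},Z_{22}$, set
$$q(Z)=\frac\theta k(\operatorname{tr}Z_{11})^2+\theta\|Z_{22}\|^2-\frac\theta k(\operatorname{tr}Z_{22})^2,\qquad\|\mathcal AZ\|^2=L\big(\|Z\|^2-q(Z)\big).$$
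The last form is positive definite, since $\theta N<k$. Condition (10) holds, because $(\operatorname{tr}B)^2\le k\|B\|^2$ when $\operatorname{rank}B\le k$. So Theorem 1(a) applies.

The matrices $\operatorname{diag}(0,I_N)$ and $\operatorname{diag}(I_N,0)$ have rank $2r$ and equal norms. Their values of $\|\mathcal AZ\|^2$ have ratio
$$\frac{1-\theta+\theta N/k}{1-\theta N/k}\longrightarrow5-\frac kr>3\qquad(\delta\uparrow\delta_\star).$$
So for $\delta$ near $\delta_\star$, every rescaling of $\mathcal A$ has $\delta_{2r}>1/2$.

## 8. Proof of Theorem 2

**Part (b).** The penalty replaces $W$ by $W-\mu I$ in the gradient and the Hessian. Apply Lemma 3 and Proposition 8. If $Z_+$ and $Z_-$ are the positive and negative parts of $Z$, then
$$\Gamma\|E\|\le\langle W-\mu I,Z\rangle\le(\|W\|_{\rm op}-\mu)_+\sqrt r\,\|Z_+\|+(\|W\|_{\rm op}+\mu)\sqrt s\,\|Z_-\| .$$
Cauchy–Schwarz finishes the proof.

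**Part (a).** We first bound $\mathcal A$ on matrices $B$ of rank at most $N$. Write $B$ as a sum of $N$ mutually orthogonal terms of rank at most one, and apply (12) with $i=k$. Here $\tau\le\theta\|B\|^2$, so
$$0\le\mathbb Eq(NB_I/k)=q(B)+(N/k-1)\tau\le q(B)+\|B\|^2,$$
using $\theta N<k$. Thus $\|\mathcal AB\|^2\le2L\|B\|^2\le4\|B\|^2$. Consequently $\|\mathcal A^*\mathcal AB\|_{(N)}\le4\|B\|$.

We may assume $\kappa_1>0$, since the case $\kappa_1=0$ follows by a limit. Put $a=\kappa_1^{1/3}$ and $H=LG$, so that $\nabla f=2HX$. Let $\Pi$ project onto the left singular vectors of $X$ with singular values at least $a$. Put $\Pi^\perp=I-\Pi$ and $M'=\Pi M\Pi$. Then
$$\|M-M'\|\le\sqrt r\,a^2,\qquad\|H-\Pi^\perp H\Pi^\perp\|_{\rm op}\le2\|H\Pi\|_{\rm op}\le\kappa_1/a=a^2 .$$

Test the Hessian with $D=uc^T$ as in Lemma 3, now for a unit vector $u\in\operatorname{range}\Pi^\perp$.

* If $\operatorname{rank}\Pi=r$, then $M'=M$, and $u^THu\ge-L\sigma_r(M')-\kappa_2/2$.
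* Otherwise $\|Xc\|<a$, so $\|\dot M\|^2\le4a^2$, and $u^THu\ge-4a^2-\kappa_2/2$.

Put $H'=\Pi^\perp\big(H+(4a^2+\kappa_2/2)I\big)\Pi^\perp$. In both cases, $(M',H'/L)$ is stationary. Its noise matrix in Proposition 8 is
$$W'=W+(H-H')-\mathcal A^*\mathcal A(M-M').$$
Therefore
$$\Gamma\|M'-M^\star\|\le\|W'\|_{(N)}\le\|W\|_{(N)}+\sqrt N\,(5a^2+\kappa_2/2)+4\sqrt r\,a^2 .$$
Finally, $\Gamma\le1$ by (3), so $\Gamma\|M-M'\|\le\sqrt r\,a^2$. Adding the two bounds proves (a). ∎
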